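\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\LD}{L_n^{\le D}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of computational lower bounds\\ for multi-frequency group synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the detection of hidden group elements from their pairwise ratios, observed on several frequency channels with Gaussian noise. Kireeva, Bandeira, and Kunisky showed that below the spectral threshold, over finite groups and over $SO(2)$, the low-degree likelihood ratio has bounded norm for degrees $o(n^{1/3})$. We give a one-page proof that uses neither combinatorial moment estimates nor tail bounds. It rests on one observation: once a moment generating function is truncated, a Gaussian bound on a large enough ball extends to the whole space. The proof treats all compact groups together, reaches degrees linear in $n$, and gives an explicit, asymptotically exact constant.
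\end{abstract}

\tableofcontents

\section{Introduction}

In group synchronization, unknown elements $u_1,\dots,u_n$ of a group $G$ are seen only through noisy measurements of the ratios $u_ju_k^{-1}$. The problem arises in community detection ($G=\mathbb Z_2$), phase estimation ($G=SO(2)$), and cryo-electron microscopy ($G=SO(3)$). In the multi-frequency model of \cite{PWBM16}, each ratio is measured in several irreducible representations. Over the circle group $\mathbb S=U(1)\cong SO(2)$, for instance, one draws $x$ uniformly from $\mathbb S^n$ and observes
\begin{equation}\label{eq:circle}
Y_\ell=\frac{\lambda_\ell}{n}\,x^{(\ell)}x^{(\ell)*}+\frac1{\sqrt n}W_\ell,\qquad \ell=1,\dots,L,
\end{equation}
where $x^{(\ell)}$ is the entrywise $\ell$th power and the $W_\ell$ are independent GUE matrices. A test achieves \emph{strong detection} if it tells such data from pure noise with both error probabilities tending to zero.

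When some $\lambda_\ell$ exceeds $1$, the top eigenvalue of $Y_\ell$ gives such a test \cite{FP07}. Pooling frequencies can help statistically: over a finite group of order at least $11$, an inefficient test succeeds for some signal-to-noise ratios below $1$ \cite{PWBM16}. Efficient algorithms were predicted not to share this gain \cite{PWBM18}, and Kireeva, Bandeira, and Kunisky \cite{KBK24} confirmed the prediction for low-degree polynomials. The purpose of this paper is to give a short proof of their theorem, in the following stronger form.

\begin{theorem}[Synchronization lower bound; informal]\label{thm:informal}
Fix a compact group, finitely many frequencies, and signal-to-noise ratios smaller than $1$. Then the low-degree likelihood ratio has bounded norm up to degree $cn$, for some $c>0$. Under the low-degree conjecture (see Section~\ref{sec:ld}), strong detection therefore takes time $\exp(\tilde\Omega(n))$.
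\end{theorem}

The quantity to be bounded is the expectation of a truncated exponential of a quadratic form in $Z$, where $Z$ is a normalized sum of bounded i.i.d.\ vectors. We write it as a Gaussian average of a truncated moment generating function of $Z$. On the ball of radius $\sqrt{2D}$, where $D$ is the degree, Taylor's theorem bounds this function by $e^{\kappa\|w\|^2/2}$ with $\kappa$ close to $1$. Outside the ball there is nothing more to estimate, because there the exponential grows at least as fast as each monomial of degree at most $2D$.

\begin{remark}[The endpoint]\label{rmk:endpoint}
The theorems of \cite{KBK24} are printed with the hypothesis $\lmax\le1$ on the largest signal-to-noise ratio. Their proof is for $\lmax<1$: it ends by summing $\sum_d\lambda^{2d}d^{2L}$ \cite[Section~6.2]{KBK24}. The strict inequality is necessary. Proposition~\ref{prop:endpoint} shows that for $\lmax=1$ the norm is bounded if and only if the degree is bounded. We thus prove the printed statements in every case in which they are true.
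\end{remark}

\subsection{Related work}

The proof in \cite{KBK24} expresses the norm through high moments of Pearson's $\chi^2$ statistic. It bounds them by a recursion that removes one multinomial count at a time, and it treats the circle by comparison with a cyclic group. Our first step, Lemma~\ref{lm:overlap}, is their overlap computation written in a real basis. We reprove it and replace everything that follows it.

The closest later work is that of Kunisky \cite{Kun24}, who improves the analysis for finite groups with tools that reach degrees of order $n/\log n$. That approach first proves sharp tail bounds for Pearson's statistic. It then splits the expectation according to whether the overlap is small or large, and estimates the two parts separately \cite[Lemma~2.10]{Kun24}. Such a split was used earlier for spiked matrix models in \cite{KWB19,BBKMW20}. For the circle, Li \cite{Li26a} bounds the norm by Lindeberg interpolation and deduces conditional hardness of estimation with $n^{o(1)}$ frequencies; see also \cite{Li26b}, which covers the orthogonal group as well. Here Lemma~\ref{lm:key} and one Gaussian integral take the place of the recursion, the tail analysis, and the interpolation.

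Two of our ingredients are classical. Linearizing a square with an auxiliary Gaussian is the Hubbard--Stratonovich transformation, which is applied to subgaussian vectors in \cite{HKZ12}. A local bound on the moment generating function is the first step of Bernstein's inequality and of the local Chernoff bound in \cite{KWB19}. Spokoiny \cite{Spo13} derives tail bounds for quadratic forms from such a bound on a ball. The step that we have not seen elsewhere is the use of the degree truncation to make the local bound global, which removes the need for tail bounds. Finally, for the real rank-one Wigner model, the limit \eqref{eq:limit} below was found by Moitra and Wein \cite{MW23}.

\subsection*{Notation}
\addcontentsline{toc}{subsection}{Notation}

We write $\exp^{\le D}(s)=\sum_{d=0}^D s^d/d!$. Vectors carry the Euclidean norm $\|\cdot\|$ and matrices the Frobenius norm $\|\cdot\|_F$. A compact group carries its Haar probability measure. Asymptotic notation refers to $n\to\infty$, and a tilde hides powers of $\log n$.

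\section{Background on low-degree polynomials}\label{sec:ld}

Let $\mathbb P_n$ (planted) and $\mathbb Q_n$ (null) be distributions on a finite-dimensional real vector space, with likelihood ratio $L_n=\mathrm d\mathbb P_n/\mathrm d\mathbb Q_n\in L^2(\mathbb Q_n)$.

\begin{definition}
The \emph{low-degree likelihood ratio} (LDLR) $\LD$ is the orthogonal projection of $L_n$, in $L^2(\mathbb Q_n)$, onto the polynomials of degree at most $D$. Its norm $\|\LD\|$ is taken in $L^2(\mathbb Q_n)$.
\end{definition}

The low-degree conjecture \cite{Hop18,KWB19} is the heuristic that, for natural problems, $\|\LD\|=O(1)$ forces strong detection to take time $\exp(\tilde\Omega(D))$. It serves only to interpret our bounds, which are unconditional. We need one standard formula.

\begin{lemma}[{\cite[Theorem~2.6]{KWB19}}]\label{lm:gam}
Let $\mathbb Q_n$ be the law of a standard Gaussian vector $W$ in a real Euclidean space, and let $\mathbb P_n$ be the law of $\theta+W$, where $\theta$ is bounded and independent of $W$. If $\theta'$ is an independent copy of $\theta$, then $\|\LD\|^2=\E\exp^{\le D}(\ip{\theta,\theta'})$.
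\end{lemma}

\begin{proof}
The generating function of the orthonormal Hermite polynomials $H_\alpha$ gives
\[
L_n(y)=\E\, e^{\ip{\theta,y}-\|\theta\|^2/2}=\sum_\alpha \frac{\E\,\theta^\alpha}{\sqrt{\alpha!}}\,H_\alpha(y).
\]
Hence $\|\LD\|^2=\sum_{|\alpha|\le D}\E[\theta^\alpha(\theta')^\alpha]/\alpha!$, and the multinomial theorem gives the claim.
\end{proof}

\section{Synchronization over compact groups: main results}

\subsection{Preliminaries on representation theory}

We use two textbook facts \cite[Chapter~II]{BtD85}. Write $k_\rho$ for the complex dimension of an irreducible unitary representation $\rho$ of a compact group $G$.

\paragraph{Schur orthogonality}
As $\rho$ ranges over pairwise non-isomorphic irreducible unitary representations and $1\le a,b\le k_\rho$, the functions $\sqrt{k_\rho}\,\rho_{ab}$ are orthonormal in $L^2(G)$.

\paragraph{The three types}
If $\rho$ is not isomorphic to $\bar\rho$, it has \emph{complex type}. Otherwise, in a suitable orthonormal basis, either its matrices are real (\emph{real type}), or they consist of $2\times2$ blocks $\left(\begin{smallmatrix}z&w\\-\bar w&\bar z\end{smallmatrix}\right)$ representing quaternions (\emph{quaternionic type}). We work in such a basis. Quaternionic matrices are always written as complex matrices of twice the size, including in traces and norms.

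\subsection{The model and formal statements}

Table~\ref{tab:types} assigns three numbers $d_\rho,\beta_\rho,m_\rho$ and a noise ensemble to each type. The noise $W_\rho$ is an $nd_\rho\times nd_\rho$ Hermitian matrix over $\R$, $\C$, or $\mathbb H$, according to the type. Its real coordinates on and above the diagonal are independent centered Gaussians with the listed variances.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Type & $d_\rho$ & $\beta_\rho$ & $m_\rho=\beta_\rho d_\rho k_\rho$ & Noise & Off-diagonal variance & Diagonal variance\\
\hline\hline
real & $k_\rho$ & $1$ & $k_\rho^2$ & GOE & $1$ & $2$\\
complex & $k_\rho$ & $2$ & $2k_\rho^2$ & GUE & $1/2$ & $1$\\
quaternionic & $k_\rho/2$ & $2$ & $k_\rho^2$ & GSE & $1/4$ & $1/2$\\
\hline
\end{tabular}
\caption{Parameters of a frequency $\rho$, with the normalization of \cite{KBK24}.}
\label{tab:types}
\end{table}

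\begin{definition}[Gaussian synchronization model \cite{PWBM16,KBK24}]\label{def:model}
Let $G$ be a compact group. Let $\Psi$ be a finite nonempty set of nontrivial irreducible unitary representations, none of which is isomorphic to another or to the conjugate of another. Fix $\lambda_\rho\ge0$ for $\rho\in\Psi$. Draw $u_1,\dots,u_n$ independently from the Haar measure, and let $X_\rho\in\C^{nk_\rho\times k_\rho}$ be the vertical stack of $\rho(u_1),\dots,\rho(u_n)$. Under $\mathbb P_n$ we observe
\[
Y_\rho=\frac{\lambda_\rho}{n}X_\rho X_\rho^*+\frac1{\sqrt{nd_\rho}}W_\rho,\qquad\rho\in\Psi,
\]
with the $W_\rho$ independent of each other and of $u$. Under $\mathbb Q_n$ every $\lambda_\rho$ is replaced by $0$. We set $\lmax=\max_\rho\lambda_\rho$ and $m=\sum_\rho m_\rho$.
\end{definition}

The two models of \cite{KBK24} are special cases. The circle model \eqref{eq:circle} uses the complex-type representations $x\mapsto x^\ell$ for $1\le\ell\le L$, so $m=2L$. For a finite group of order $L$ with all non-redundant frequencies, $m$ is the sum of $k_\rho^2$ over all nontrivial irreducible representations, so $m=L-1$.

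\begin{theorem}\label{thm:main}
In the model of Definition~\ref{def:model}, let $n,D\ge1$ and $\kappa=\exp\sqrt{2mD/n}$. If $\kappa\lmax^2<1$, then
\[
\|\LD\|^2\le\prod_{\rho\in\Psi}\bigl(1-\kappa\lambda_\rho^2\bigr)^{-m_\rho/2}.
\]
\end{theorem}

For $0<\lambda<1$, the condition $\kappa\le1/\lambda$ is equivalent to $D\le n(\log\lambda)^2/(2m)$. This gives the following consequence.

\begin{corollary}[Formal version of Theorem~\ref{thm:informal}]\label{cor:main}
Let $0<\lambda<1$. If $\lmax\le\lambda$ and $D\le n(\log\lambda)^2/(2m)$, then $\|\LD\|^2\le(1-\lambda)^{-m/2}$.
\end{corollary}

In particular, for fixed $L$ and $\lmax<1$, we have $\|\LD\|=O(1)$ for every $D=o(n)$, both over the circle and over every finite group. This contains the theorems of \cite[Sections~3 and~5.2]{KBK24}, where $D=o(n^{1/3})$.

The next statement is not needed for these results. It shows that the constant is sharp and settles the endpoint discussed in Remark~\ref{rmk:endpoint}.

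\begin{proposition}\label{prop:endpoint}
Fix $G$, $\Psi$, and $(\lambda_\rho)$ with $\lmax\le1$.
\begin{enumerate}
\item[(i)] If $D\to\infty$, then $\liminf_n\|\LD\|^2\ge\prod_\rho(1-\lambda_\rho^2)^{-m_\rho/2}$, where the product is $+\infty$ if $\lmax=1$.
\item[(ii)] For all $n,D\ge1$, we have $\|\LD\|^2\le(D+1)^{m/2}\exp\bigl(1+\sqrt{2mD^3/n}\bigr)$.
\end{enumerate}
\end{proposition}

So at $\lmax=1$ the squared norm diverges with $D$, but it is $O(D^{m/2})$ throughout the range $D=O(n^{1/3})$. For $\lmax<1$, $D\to\infty$, and $D=o(n)$, part (i) and Theorem~\ref{thm:main} give
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\|\LD\|^2=\prod_{\rho\in\Psi}(1-\lambda_\rho^2)^{-m_\rho/2}.
\end{equation}

\section{Synchronization over compact groups: proofs}

\paragraph{Proof outline}
Section~\ref{sec:overlap} writes $\|\LD\|^2$ in terms of a sum of i.i.d.\ vectors, after which the group plays no role. Section~\ref{sec:key} contains the only estimate and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:endpoint} proves Proposition~\ref{prop:endpoint}. Throughout, $\Lambda$ is the $m\times m$ diagonal matrix in which $\lambda_\rho$ is repeated $m_\rho$ times.

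\subsection{Expression of $\|\LD\|^2$ through a sum of i.i.d.\ vectors}\label{sec:overlap}

\begin{lemma}\label{lm:overlap}
There are i.i.d.\ vectors $v_1,\dots,v_n\in\R^m$, with a law depending only on $G$ and $\Psi$, such that $\E v_j=0$, $\E v_jv_j^\top=I_m$, $\|v_j\|^2=m$, and
\begin{equation}\label{eq:overlap}
\|\LD\|^2=\E\exp^{\le D}\Bigl(\frac12\|\Lambda Z\|^2\Bigr),\qquad Z=\frac1{\sqrt n}\sum_{j=1}^nv_j.
\end{equation}
\end{lemma}

For the circle, one can take $v_j=\sqrt2\,(\cos\ell\varphi_j,\sin\ell\varphi_j)_{\ell\le L}$ with $\varphi_j$ a uniform angle.

\begin{proof}
By Table~\ref{tab:types}, $W_\rho$ has density proportional to $\exp(-\beta_\rho\|W\|_F^2/4)$ on the real vector space of Hermitian matrices of its type. It is thus a standard Gaussian for the inner product $\frac{\beta_\rho}2\tr(AB)$. After multiplying $Y_\rho$ by $\sqrt{nd_\rho}$, we may apply Lemma~\ref{lm:gam} with $\theta=(\lambda_\rho\sqrt{d_\rho/n}\,X_\rho X_\rho^*)_{\rho\in\Psi}$. The overlap is
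\begin{equation}\label{eq:theta}
\ip{\theta,\theta'}=\frac1{2n}\sum_\rho\lambda_\rho^2\beta_\rho d_\rho\|X_\rho^*X_\rho'\|_F^2
=\frac1{2n}\sum_\rho\lambda_\rho^2\beta_\rho d_\rho\Bigl\|\sum_{j=1}^n\rho(h_j)\Bigr\|_F^2,
\end{equation}
where the $h_j=u_j^{-1}u_j'$ are independent and Haar distributed.

Let $\phi_\rho\colon G\to\C^{m_\rho}$ list the functions $\sqrt{k_\rho}\,\rho_{ab}$, together with their conjugates if $\rho$ has complex type. By Schur orthogonality, the coordinates of all the $\phi_\rho$ and the constant function $1$ form an orthonormal family. For each type, the span of the coordinates of $\phi_\rho$ is closed under conjugation, so it has an orthonormal basis of real functions. In other words, $f_\rho=U_\rho\phi_\rho$ is real-valued for some unitary matrix $U_\rho$. The vectors $v_j=(f_\rho(h_j))_{\rho\in\Psi}$ then have mean zero and identity covariance. Since $U_\rho$ preserves norms,
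\[
\Bigl\|\sum_jf_\rho(h_j)\Bigr\|^2=\Bigl\|\sum_j\phi_\rho(h_j)\Bigr\|^2=\beta_\rho d_\rho\Bigl\|\sum_j\rho(h_j)\Bigr\|_F^2.
\]
Hence \eqref{eq:theta} equals $\frac12\|\Lambda Z\|^2$. The same identity with a single summand gives $\|v_j\|^2=\sum_\rho\beta_\rho d_\rho k_\rho=m$.
\end{proof}

\subsection{Bounding the truncated moment generating function}\label{sec:key}

\begin{lemma}\label{lm:key}
Let $Z$ be as in Lemma~\ref{lm:overlap} and let $\kappa=\exp\sqrt{2mD/n}$. For every $w\in\R^m$,
\[
F(w):=\sum_{d=0}^D\frac{\E\ip{w,Z}^{2d}}{(2d)!}\le e^{\kappa\|w\|^2/2}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\|w\|^2\le2D$. The variable $s=\ip{w,v_1}/\sqrt n$ has mean $0$ and variance $\|w\|^2/n$, and $e^{|s|}\le\kappa$ by Cauchy--Schwarz. Taylor's theorem gives $e^{\pm s}\le1\pm s+\kappa s^2/2$. Therefore
\[
F(w)\le\E\cosh\ip{w,Z}=\frac{(\E e^{s})^n+(\E e^{-s})^n}2\le\Bigl(1+\frac{\kappa\|w\|^2}{2n}\Bigr)^n\le e^{\kappa\|w\|^2/2}.
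\]

Now fix a unit vector $a$. The function $r\mapsto F(ra)e^{-\kappa r^2/2}$ is a nonnegative combination of the functions $r^{2d}e^{-\kappa r^2/2}$ with $d\le D$. Each of these is nonincreasing for $r\ge\sqrt{2D}$, since its logarithmic derivative is $2d/r-\kappa r$ and $\kappa\ge1$. The combination is at most $1$ at $r=\sqrt{2D}$, so it is at most $1$ for all larger $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi\sim\mathcal N(0,I_m)$ be independent of $Z$. For fixed $z\in\R^m$ we have $\ip{\Lambda\xi,z}\sim\mathcal N(0,\|\Lambda z\|^2)$, so
\[
\frac{\E\ip{\Lambda\xi,z}^{2d}}{(2d)!}=\frac1{d!}\Bigl(\frac12\|\Lambda z\|^2\Bigr)^d.
\]
Sum over $d\le D$ and average over $z=Z$. By \eqref{eq:overlap} and Lemma~\ref{lm:key},
\[
\|\LD\|^2=\E F(\Lambda\xi)\le\E\,e^{\kappa\|\Lambda\xi\|^2/2}=\prod_{\rho\in\Psi}(1-\kappa\lambda_\rho^2)^{-m_\rho/2}.\qedhere
\]
\end{proof}

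\subsection{Sharpness and the case $\lmax=1$}\label{sec:endpoint}

\begin{proof}[Proof of Proposition~\ref{prop:endpoint}]
(i) By the central limit theorem, $Z$ converges in distribution to $\xi\sim\mathcal N(0,I_m)$. Fix $K$. The function $z\mapsto\exp^{\le K}(\frac12\|\Lambda z\|^2)$ is continuous and nonnegative, and $D\ge K$ for large $n$. By \eqref{eq:overlap} and Fatou's lemma for convergence in distribution,
\[
\liminf_{n\to\infty}\|\LD\|^2\ge\E\exp^{\le K}\Bigl(\frac12\|\Lambda\xi\|^2\Bigr).
\]
As $K\to\infty$, the right side increases to $\E\,e^{\|\Lambda\xi\|^2/2}$, which is the stated product.

(ii) Let $t=D/(\kappa(D+1))<1$. For $s\ge0$ we have $\exp^{\le D}(s)\le t^{-D}\exp^{\le D}(ts)$. Use this in \eqref{eq:overlap}, and apply Theorem~\ref{thm:main} with signal-to-noise ratios $\sqrt t\,\lambda_\rho$. This gives
\[
\|\LD\|^2\le t^{-D}(1-\kappa t)^{-m/2}=\kappa^D\Bigl(1+\frac1D\Bigr)^D(D+1)^{m/2}.
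\]
Finally, $\kappa^D=\exp\sqrt{2mD^3/n}$ and $(1+1/D)^D\le e$.
\end{proof}

\section{Future directions}

Theorem~\ref{thm:main} covers infinite groups such as $SO(3)$, a case raised in \cite[Section~7]{KBK24}. We mention two questions that it leaves open.

\paragraph{Many frequencies}
Corollary~\ref{cor:main} allows $m$ to grow with $n$. For fixed $\lambda<1$ it gives $\|\LD\|^2\le e^{O(m)}$ as long as $mD\le cn$. Bounds on this norm are the input to the conditional lower bounds for estimation in \cite{Li26a,Li26b}. It would be interesting to know whether those reductions extend to polynomially many frequencies.

\paragraph{Growth at the threshold}
At $\lmax=1$, the bound of Proposition~\ref{prop:endpoint}(ii) is polynomial in $D$ up to $D$ of order $n^{1/3}$. We have not determined the true growth for larger $D$, or how it depends on the group and the frequencies.

\end{document}
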